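\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{obs}{Remark}[section]
\numberwithin{equation}{section}
\def\rr{\mathbb{R}}
\def\Sp{\mathbb{S}_p}
\def\la{\lambda}
\def\n{\nabla}
\def\D{\Delta}
\def\p{\partial}
\def\eps{\varepsilon}
\def\into{\int_\Omega}
\def\cN{\mathcal{N}}
\def\cM{\mathcal{M}}
\def\cB{\mathcal{B}}
\def\Tg{T_{\rm geo}}
\def\To{T_{\rm obs}}
\def\dv{\operatorname{div}}

\begin{document}
\title{Schr\"odinger operators with boundary and interior singularities: antilocality, geometric control and arbitrary multiplier regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exact boundary controllability of the wave equation associated with
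$$A=-\D-\sum_{p\in P}\frac{\la_p}{|x-p|^2}$$
in a smooth bounded domain $\Omega\subset\rr^N$, $N\ge2$. The finitely many poles may lie in $\Omega$ or on its boundary, and each $\la_p$ may take any value up to and including the local Hardy constant.

First, we prove controllability from $\{(x-x_0)\cdot\nu>0\}$ in any time $T>2\max|x-x_0|$, for every domain and every $x_0\in\rr^N$. This was known for a single pole placed at $x_0$, and it answers two controllability questions of Cazacu. Second, we show that the Bardos--Lebeau--Rauch condition is necessary and sufficient, and gives the exact minimal time, provided that no open pencil of rays from a pole is refocused on a pole before being observed. For controllability in twice that time, one ray through each pole that avoids such returns is enough. The key fact is that the scattering matrix of a pole is antilocal.
\end{abstract}

\tableofcontents

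\section{Introduction}

Let $\Omega\subset\rr^N$, $N\ge2$, be a bounded connected $C^\infty$ domain with boundary $\Gamma$ and outward normal $\nu$, and let $P\subset\overline\Omega$ be a finite set of poles. This paper concerns the Dirichlet operator
\begin{equation}\label{op}
A=-\D-V,\qquad V(x)=V_0+\sum_{p\in P}\frac{\la_p}{|x-p|^2},
\end{equation}
where $V_0$ and $\la_p\neq0$ are real constants. The potential scales like the Laplacian, so it remains significant at arbitrarily high frequency.

The admissible couplings are dictated by Hardy's inequality. Its local optimal constant is $(N-2)^2/4$ at an interior point and $N^2/4$ at a boundary point (see \cite{Ca} and the references there). We therefore assume throughout that
\begin{equation}\label{range}
\la_p\le\frac{N^2}4\quad\text{if }p\in\Gamma,\qquad \la_p\le\frac{(N-2)^2}4\quad\text{if }p\in\Omega.
\end{equation}
We take the Friedrichs realization of $A$ and denote its form domain by $H$. In the critical cases $H$ is larger than $H_0^1(\Omega)$.

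Given an open set $\Gamma_0\subset\Gamma$, we wish to steer the system
\begin{equation}\label{control}
\left\{\begin{array}{ll}
u_{tt}-\D u-Vu=0&\text{in }(0,T)\times\Omega,\\
u=g&\text{on }(0,T)\times\Gamma,\\
(u,u_t)|_{t=0}=(u_0,u_1)\in L^2(\Omega)\times H'
\end{array}\right.
\end{equation}
to an arbitrary final state by an $L^2$ control $g$ supported in $(0,T)\times\Gamma_0$. The dual problem \cite{Li} concerns the solutions of
\begin{equation}\label{adj}
v_{tt}+Av=0,\qquad E(v):=\|v(0)\|_H^2+\|v_t(0)\|_{L^2(\Omega)}^2<\infty.
\end{equation}
We call \eqref{adj} \emph{observable from $\Gamma_0$ in time $T$} if there are a compact set $\Gamma_1\subset\Gamma_0$ and a constant $C$ such that every solution satisfies
\begin{equation}\label{observ}
E(v)\le C\int_0^T\!\!\int_{\Gamma_1}|\p_\nu v|^2\,d\sigma\,dt.
\end{equation}
Let $\To(\Gamma_0)\in[0,\infty]$ be the infimum of these times. For $x_0\in\rr^N$ put
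$$\Gamma(x_0)=\{x\in\Gamma:(x-x_0)\cdot\nu>0\},\qquad R(x_0)=\max_{x\in\overline\Omega}|x-x_0|.$$

For a single interior pole $p$, Vancostenoble and Zuazua \cite{VZ} proved observability from the multiplier region centered at $p$. Cazacu \cite{Ca} treated a single boundary pole, for $\la_p\le N^2/4$ and $T>2R(p)$. Both proofs use the dilation centered at the pole, under which the potential is homogeneous. A different center and several poles are the two open problems of \cite[Section 4]{Ca}. For the heat equation with an interior pole, the geometric restrictions were removed by Ervedoza \cite{Er}. The more recent results for waves in \cite{ESV,JS,We} concern a different problem, in which the potential blows up on all of $\Gamma$.

Our first result settles the controllability part of both problems.

\begin{Th}[Arbitrary center]\label{T1}
Assume \eqref{range}. For every $x_0\in\rr^N$ and every $T>2R(x_0)$, system \eqref{adj} is observable and system \eqref{control} is exactly controllable from $\Gamma(x_0)$ in time $T$.
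\end{Th}

The weight $(x-x_0)\cdot\nu$ is bounded below on $\Gamma_1$. Hence, for $N\ge2$, the case $P=\{x_0\}\subset\Gamma$ contains the weighted observability inequality of \cite{Ca} for $T>2R(x_0)$.

Without a potential, the sharp condition on $\Gamma_0$ is the Geometric Control Condition of Bardos, Lebeau and Rauch \cite{BLR,BG}. To state its counterpart we need some terminology. A \emph{ray} is the unit speed projection $\gamma:\rr\to\overline\Omega$ of a generalized bicharacteristic of the free wave equation \cite[Section 24.3]{Ho}. Rays ignore the poles. They satisfy
\begin{equation}\label{ray}
\ddot\gamma=-\nu(\gamma)\,m_\gamma,
\end{equation}
where $m_\gamma\ge0$ is a measure carried by the times at which $\gamma\in\Gamma$. We say that $\gamma$ is \emph{deflected by $\Gamma_0$ at time $t$} if $\gamma(t)\in\Gamma_0$ and $\gamma$ is not affine in any neighborhood of $t$. A ray is deflected during an open time interval exactly when it meets $\Gamma_0$ at a nondiffractive point during that interval. Set
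$$\Tg(\Gamma_0)=\inf\{T>0:\text{ every ray is deflected by $\Gamma_0$ at some time in }[0,T]\}.$$
The Geometric Control Condition is $\Tg(\Gamma_0)<\infty$.

Let $\Sp$ be the unit sphere if $p\in\Omega$, and the open hemisphere $\{\theta\cdot\nu(p)<0\}$ if $p\in\Gamma$. A ray leaving $p$ in the direction $\theta\in\Sp$ has arrived with velocity $-\theta^*$, where
$$\theta^*=-\theta\quad(p\in\Omega),\qquad \theta^*=-\theta+2(\theta\cdot\nu(p))\nu(p)\quad(p\in\Gamma).$$
For $p\in P':=P\setminus\Gamma_0$, we call $\theta\in\Sp$ \emph{free} if the ray leaving $p$ in the direction $\theta$ is deflected by $\Gamma_0$ before it meets $P'$ again.

\begin{Th}[Geometric control]\label{T2}
Assume \eqref{range}, and assume that rays are uniquely determined by their initial data. Let $\Gamma_0\subset\Gamma$ be open.
\begin{enumerate}
\item[(a)] If $P\cap\Gamma_0=\emptyset$, then $\To(\Gamma_0)\ge\Tg(\Gamma_0)$.
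\item[(b)] If the free directions are dense in $\Sp$ for each $p\in P'$, then $\To(\Gamma_0)\le\Tg(\Gamma_0)$.
\item[(c)] If for each $p\in P'$ there is one $\theta$ such that $\theta$ and $\theta^*$ are free, then $\To(\Gamma_0)\le2\Tg(\Gamma_0)$.
\end{enumerate}
In (b) and (c), system \eqref{control} is exactly controllable in every time larger than the stated bound.
\end{Th}

Uniqueness of rays is the usual assumption of \cite{BLR}. It holds if no line has a contact of infinite order with $\Gamma$. The hypothesis of (b) is empty when all the poles lie in $\Gamma_0$. In the following cases, too, nothing has to be checked about free directions.

\begin{cor}\label{C1}
Under the standing assumptions of Theorem \ref{T2}, let $P\cap\Gamma_0=\emptyset$.
\begin{enumerate}
\item[(i)] If $\Omega$ is convex with positive principal curvatures and $P\subset\Gamma$, then observability in some time is equivalent to the Geometric Control Condition, and $\Tg\le\To\le2\Tg$. If $\Gamma$ is also analytic, then $\To=\Tg$.
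\item[(ii)] In any domain, there are open sets $\Gamma_0'\supset\Gamma_0$, disjoint from $P$ and with $\Gamma_0'\setminus\Gamma_0$ of arbitrarily small measure, such that $\To(\Gamma_0')\le\Tg(\Gamma_0)$.
\end{enumerate}
\end{cor}

\begin{obs}
The time in Theorem \ref{T1} cannot be lowered in general: apply Theorem \ref{T2}(a) to a ball centered at $x_0$ with interior poles. On the other hand, we do not prove that the hypothesis on free directions in Theorem \ref{T2} can be removed in every domain; see Section \ref{open}.
\end{obs}

The obstacle to a microlocal proof is diffraction. A wave of wavelength $h$ that concentrates within distance $O(h)$ of a pole can send a fixed fraction of its energy in nongeometric directions, and the diffracted rays may be trapped even when $\Tg<\infty$. This phenomenon is described for cones by Cheeger and Taylor \cite{CT} and Melrose and Wunsch \cite{MW}, and for inverse-square potentials by Qian \cite{Qi}; see also \cite{Hi,Ya}. We show that the incoming and outgoing amplitudes of such a wave cannot both vanish near the same geometric ray, unless they vanish identically. Thus one ray through the pole that carries no energy on either side rules out diffraction in \emph{all} directions. This is an antilocality property, of the kind found by Segal and Goodman \cite{SG} and used for the fractional Laplacian in \cite{GSU}.

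Semiclassical measures were applied to multipolar potentials by Duyckaerts \cite{Du}, who proved resolvent estimates in $\rr^N$. Our comparison with free waves in the absence of concentration is in the spirit of G\'erard \cite{Ge}. For free waves we use the propagation theorem of Burq, Dehman and Le Rousseau \cite{BDL1,BDL2}.

Section \ref{s2} contains the functional framework and the estimates near the poles. Section \ref{s3} studies propagation through the poles. The results above are proved in Section \ref{s4}, which also treats the Schr\"odinger equation. Section \ref{open} lists open problems, and two auxiliary lemmas are proved in the Appendix.

\section{Pohozaev identity and local estimates for $A$}\label{s2}

In this section we allow $\la_p=0$, so that the results also apply to the Dirichlet Laplacian.

\medskip
\noindent{\bf Notation.} We write $r(x)=\operatorname{dist}(x,P)$, and $\|\cdot\|$ for $L^2$ norms. The constants implied by $\lesssim$ do not depend on the functions, frequencies or radii under consideration.

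\subsection{Functional framework}

Fix $p\in P$ and take coordinates centered at $p$, with $\nu(p)=-e_N$ if $p\in\Gamma$. Let
$$K=\big(-\D_{S^{N-1}}+(N-2)^2/4\big)^{1/2}.$$
It acts on spherical harmonics of degree $\ell$ as multiplication by $K_\ell=\ell+(N-2)/2$. The component of degree $\ell$ of a function $a$ is denoted by $a_\ell$. Functions on a hemisphere are identified with their odd extensions, for which only degrees $\ell\ge1$ occur. Thus \eqref{range} says precisely that $K^2\ge\la_p$ on $L^2(\Sp)$.

Let $\mathcal C_p=\{s\theta:s>0,\ \theta\in\Sp\}$. For $U\in C_0^\infty(\mathcal C_p)$ and $w(s)=s^{(N-2)/2}U(s\,\cdot)$ we have
\begin{equation}\label{model}
q_p(U):=\int\Big(|\n U|^2-\la_p\frac{|U|^2}{|y|^2}\Big)dy
=\int_0^\infty\Big(\|w'\|^2+\frac{\langle(K^2-\la_p)w,w\rangle}{s^2}\Big)s\,ds.
\end{equation}
Put $Q(u)=\into(|\n u|^2-V|u|^2)$. If $p\in\Gamma$, then $\Omega$ is locally $\{x_N>G(x')\}$ with $G(x')=O(|x'|^2)$, and we set $u^\flat(y)=u(y',y_N+G(y'))$. If $p\in\Omega$ we set $u^\flat=u$.

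The next lemma is a scale-invariant local form of the weighted Hardy inequality in \cite[Theorem 1.2]{Ca}. It is proved in the Appendix.

\begin{lema}\label{hardy}
For all $\rho>0$ and $U\in C_0^\infty(\mathcal C_p\cap B_\rho)$,
\begin{equation}\label{ih}
\int\Big(|y||\n U|^2+\frac{|U|^2}{|y|}\Big)dy\lesssim\rho\,q_p(U).
\end{equation}
The completion $H_{p,\rho}$ of these functions for $q_p$ embeds compactly in $L^2$. If $\rho$ is small and $u\in C_0^\infty(\Omega\setminus P)$ is supported in $B_\rho(p)$, then $\frac12q_p(u^\flat)\le Q(u)\le2q_p(u^\flat)$.
\end{lema}

By a quadratic partition of unity, $Q$ is bounded below on $C_0^\infty(\Omega\setminus P)$. The space $H$ is the completion for the norm $(Q(u)+c\|u\|^2)^{1/2}$, with $c$ large, and $A$ has compact resolvent. Away from $P$, functions in $D(A)$ are $H^2$ up to the boundary. If $\chi$ is a real Lipschitz function that is constant near each pole, then
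\begin{equation}\label{ims}
Q(\chi u)=\operatorname{Re}\into\chi^2\bar u\,Au+\into|\n\chi|^2|u|^2,\qquad u\in D(A).
\end{equation}
With $f=(A-k^2)u$, this gives the Caccioppoli inequality
\begin{equation}\label{cacc}
\int_{R<r<2R}|\n u|^2\lesssim\int_{R/2<r<4R}\Big((k^2+R^{-2})|u|^2+\frac{|f|^2}{k^2+R^{-2}}\Big).
\end{equation}

\subsection{Main results}

\begin{Th}[Local energy and trace regularity]\label{stat}
For $k\ge1$ and $u\in D(A)$, put $f=(A-k^2)u$ and $\cN^2=\|u\|^2+k^{-2}\|f\|^2$. Then
\begin{equation}\label{st}
\sup_{R>0}\frac1R\int_{r<R}|u|^2\lesssim\cN^2,\qquad
\int_\Gamma\min(1,kr)^4|\p_\nu u|^2d\sigma\lesssim k^2\cN^2.
\end{equation}
\end{Th}

Some weight is needed in the trace estimate. Indeed, the normal derivative of the model solution $x_N|x|^{-N/2+\sqrt{N^2/4-\la_p}}$ is not locally square integrable when $\la_p\ge(N^2-1)/4$. To realize the weight by an operator that is almost local in time, fix an even function $0\le\kappa\in C_0^\infty(-1,1)$ of integral one and a small $\eps>0$. Define
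$$\cB g(t,x)=g(t,x)-\mathbf 1_{\{r(x)<\eps\}}\int g(t-r(x)s,x)\kappa(s)\,ds.$$
This operator is symmetric and has norm at most $2$ on $L^2(\rr\times\Gamma)$. It is the Fourier multiplier in time with symbol $b(x,\tau)=1-\mathbf 1_{\{r<\eps\}}\hat\kappa(r\tau)$, and
\begin{equation}\label{symb}
|b|\lesssim\min\big(1,r\max(1,|\tau|)\big)^2,\qquad
|\p_\tau^ib|\le C_i|\tau|^{-i},\qquad
b\gtrsim1\ \text{ if }r|\tau|\ge\tfrac12.
\end{equation}

\begin{Th}[Hidden regularity]\label{hidden}
Let $J\Subset J'$ be bounded open intervals, and let $v$ be a finite energy solution of $v_{tt}+Av=F\in L^2(J'\times\Omega)$. Then
\begin{equation}\label{adm}
\int_J\!\int_\Gamma|\cB\p_\nu v|^2\lesssim\int_{J'}\big(\|v\|^2+\|v_t\|^2+\|F\|^2\big)dt.
\end{equation}
If $F=0$, then for all $R>0$,
\begin{equation}\label{le}
\int_J\!\int_{r<R}|v|^2\lesssim R\int_{J'}\|v\|^2dt.
\end{equation}
\end{Th}

We shall use a description of solutions at the scale of the wavelength, whose proof is postponed to Subsection \ref{ul}. For a fixed pole $p$ and $h>0$, write
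$$[u]_S^2=h^{-1}\int_{\Omega\cap B_{Sh}(p)}|u|^2.$$
Formula \eqref{smat} is the familiar scattering matrix of a conic problem, cf.\ \cite{CT,Ya}.

\begin{lema}\label{blow}
Let $h=h_n\to0$ and $u_n\in D(A)$. Suppose that $[u_n]_S^2\lesssim S$ and $[(h^2A-1)u_n]_S\to0$ for every $S\ge1$. Then a subsequence of
$$U_n(y)=h^{(N-1)/2}u_n(p+hy),$$
extended by zero, converges in $L^2_{\rm loc}(\rr^N)$ to a function $U$ that vanishes outside $\mathcal C_p$. Put $W(s)=s^{(N-1)/2}U(s\,\cdot)$. There are $a_\pm\in L^2(\Sp)$ such that, for every $\zeta\in C_0^\infty(1,2)$,
\begin{equation}\label{far}
\frac1S\int e^{\mp is}W(s)\zeta(s/S)\,ds\rightharpoonup a_\pm\int\zeta\quad\text{in }L^2(\Sp)\text{ as }S\to\infty.
\end{equation}
Moreover $U=0$ if $a_-=0$, and
\begin{equation}\label{smat}
a_+=-i\,e^{-i\pi\sqrt{K^2-\la_p}}\,a_-.
\end{equation}
\end{lema}

\subsection{Proofs of Theorems \ref{stat}, \ref{hidden}}

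\begin{proof}[Proof of Theorem \ref{stat}]
We may take $u$ real. We may also take $k$ large, since the quantities $\cN$ for bounded $k$ are comparable. For a smooth vector field $X$ vanishing near $P$, multiplication by $X\cdot\n u+\frac12u\dv X$ gives the Pohozaev identity
\begin{multline}\label{poho}
\into DX\,\n u\cdot\n u-\frac12\int_\Gamma(X\cdot\nu)(\p_\nu u)^2\\
=\into f\Big(X\cdot\n u+\frac12u\dv X\Big)+\into\Big(\frac14\D\dv X-\frac12X\cdot\n V\Big)u^2.
\end{multline}
By \eqref{cacc}, $\int_{r>c/k}|\n u|^2\lesssim k^2\cN^2$ for each fixed $c>0$.

Fix a smooth field $\vec q$ equal to $\nu$ on $\Gamma$. Fix a smooth function $\alpha$ with $\alpha=0$ on $[0,1/4]$, $\alpha'>0$ on $(1/4,8)$ and $\alpha=1$ on $[8,\infty)$. Finally, fix a small $r_0$ and a cut-off $\chi_0(r)\ge0$ equal to $1$ for $r\le r_0$ and to $0$ for $r\ge2r_0$. Set
$$\cM=\sup_{R\ge1/k}\frac1R\int_{r<R}u^2\le k\|u\|^2.$$

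\noindent\textsl{Step 1. Annuli.} We claim that
\begin{equation}\label{ann}
\frac1R\int_{R<r<2R}u^2\lesssim\cN^2+\frac{\cM}{(kR)^2},\qquad R\ge4/k.
\end{equation}
Only the case $R\le r_0/4$ needs a proof. The field $X=r\chi_0\alpha(r/R)\vec q$ satisfies $|D^jX|\lesssim r^{1-j}$ and is supported in $\{r\ge1/k\}$. Hence \eqref{poho} gives
\begin{equation}\label{bd}
\int_\Gamma r\chi_0\alpha(r/R)(\p_\nu u)^2\lesssim k^2\cN^2.
\end{equation}

Next take the Morawetz field $X=\chi_0\alpha(r/R)\n r$. Near a boundary pole, $|\n r\cdot\nu|\lesssim r$ on $\Gamma$, so the boundary term is controlled by \eqref{bd}. The matrix $DX$ is nonnegative for $r\le r_0$ and bounded for $r\ge r_0$. It is $\gtrsim R^{-1}$ on $\{R/2<r<4R\}$. Therefore
$$\frac1R\int_{R/2<r<4R}|\n u|^2\lesssim k^2\cN^2+\int_{r>R/4}\frac{u^2}{r^3}\lesssim k^2\cN^2+\frac{\cM}{R^2}.$$
On the other hand, \eqref{ims} gives
$$k^2\int_{R<r<2R}u^2\lesssim\int_{R/2<r<4R}\big(|\n u|^2+R^{-2}u^2\big)+\|f\|\|u\|.$$
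These two bounds imply \eqref{ann}.

\medskip
\noindent\textsl{Step 2. The bound $\cM\lesssim\cN^2$.} If it fails, there are $u_n$ and $k_n$ with $\cM_n=1$ and $\cN_n\to0$. Then $h=1/k_n\to0$ and $[(h^2A-1)u_n]_S^2\le h\cN_n^2$. So Lemma \ref{blow} applies at every pole. By \eqref{ann}, each limit satisfies $S^{-1}\int_S^{2S}\|W\|^2ds\lesssim S^{-2}$. Thus $a_-=0$ and $U=0$. Summing \eqref{ann} over dyadic annuli, we obtain for every fixed $S\ge4$
$$1=\cM_n\le k_n\int_{r<S/k_n}u_n^2+C\cN_n^2+CS^{-2}=o(1)+CS^{-2}.$$
This is impossible for large $S$.

\medskip
\noindent\textsl{Step 3. Small radii.} Let $R<1/k$. Let $\chi$ be a cut-off equal to $1$ for $r\le1/k$ and to $0$ for $r\ge2/k$. By Lemma \ref{hardy}, \eqref{ims} and Step 2,
$$\frac1R\int_{r<R}u^2\le\into\frac{(\chi u)^2}r\lesssim\frac{Q(\chi u)}k\lesssim k\int_{r<2/k}u^2+k^{-3}\|f\|^2\lesssim\cN^2.$$
This completes the first estimate in \eqref{st}.

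\medskip
\noindent\textsl{Step 4. The trace.} Apply \eqref{poho} with $X=\alpha(8kr)\vec q$. By \eqref{cacc} and the first estimate,
$$\int_{\Gamma\cap\{r\ge1/k\}}(\p_\nu u)^2\lesssim k^2\cN^2+k\int_{\frac1{32k}<r<\frac1k}|\n u|^2+\int_{r>\frac1{32k}}\frac{u^2}{r^3}\lesssim k^2\cN^2.$$
For $\rho\le1/k$, use instead the field $\vec q$ cut off to $\{\rho/2<r<4\rho\}$. This gives
$$\int_{\Gamma\cap\{\rho<r<2\rho\}}(\p_\nu u)^2\lesssim\rho^{-3}\int_{r<8\rho}u^2+\rho\|f\|^2\lesssim\rho^{-2}\cN^2.$$
It remains to multiply by $(k\rho)^4$ and sum over dyadic $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hidden}]
Take $\chi\in C_0^\infty(J')$ equal to $1$ on $J$, and let $u_\tau$ be the Fourier transform in time of $\chi v$. Then $(A-\tau^2)u_\tau$ is the transform of $\chi F+2(\chi'v)_t-\chi''v$. Apply \eqref{st} to $u_\tau$ with $k=\max(1,|\tau|)$, and integrate in $\tau$. The first estimate gives \eqref{le}. By \eqref{symb}, the second bounds $\|\cB(\chi\p_\nu v)\|^2$ by the right side of \eqref{adm}. For each $\delta>0$ it bounds $\|\mathbf 1_{\{r\ge\delta\}}\chi\p_\nu v\|^2$ in the same way.

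In \eqref{adm} it is understood that $J'$ contains the closed $\eps$-neighborhood of $J$, so that $\cB\p_\nu v$ is defined on $J$. We may then take $\chi=1$ on that neighborhood, and \eqref{adm} follows.
\end{proof}

\subsection{Proof of the blow-up lemma}\label{ul}

\begin{proof}[Proof of Lemma \ref{blow}]
Let $\chi_S$ be a cut-off equal to $1$ on $B_S$ and supported in $B_{2S}$. For $u\in D(A)$ put
$$Y(y)=h^{(N-1)/2}\big(\chi_S(\cdot/h)u\big)^\flat(hy).$$
For small $h$, Lemma \ref{hardy} and \eqref{ims} show that $Y\in H_{p,3S}$ and
\begin{equation}\label{comp}
q_p(Y)\lesssim[u]_{2S}^2+[h^2Au]_{2S}^2.
\end{equation}
The rescaled flattening maps tend to the identity in $C^1_{\rm loc}$. The compact embedding and a diagonal argument therefore give a limit $U$, which belongs locally to the form domain of $q_p$. It solves
$$-\D U-\la_p|y|^{-2}U=U\quad\text{in }\mathcal C_p,$$
with Dirichlet conditions if $p\in\Gamma$.

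Each component $w_\ell$ of $w=s^{(N-2)/2}U(s\,\cdot)$ solves Bessel's equation of order $\varkappa_\ell=(K_\ell^2-\la_p)^{1/2}$. By \eqref{model}, $\int_0^1\|w_\ell'\|^2s\,ds<\infty$. This excludes the singular solution, including the logarithmic one when $\varkappa_\ell=0$. Hence there are spherical harmonics $c_\ell$ such that
$$W_\ell(s)=\sqrt s\,J_{\varkappa_\ell}(s)c_\ell=e^{is}a_{+,\ell}+e^{-is}a_{-,\ell}+O_\ell(1/s),\qquad
a_{\pm,\ell}=\frac{e^{\mp i\pi(2\varkappa_\ell+1)/4}}{\sqrt{2\pi}}\,c_\ell.$$
The averages $S^{-1}\int_S^{2S}\|W\|^2ds$ are bounded. Letting $S\to\infty$ on finite sets of components shows that $\sum_\ell\|a_{\pm,\ell}\|^2<\infty$. The left side of \eqref{far} is bounded in $L^2(\Sp)$ and converges componentwise, so it converges weakly. The last two assertions follow from the formula for $a_{\pm,\ell}$.
\end{proof}

\section{Propagation through the poles}\label{s3}

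\subsection{Invisible sequences and main results}

A \emph{packet of scale $h$} is a solution $v(t)=e^{-it\sqrt A}v(0)$ whose frequencies $\omega$, the positive eigenvalues of $\sqrt A$ occurring in $v(0)$, satisfy $|h\omega-1|\le3\sqrt h$. Fix a bounded open interval $I$ and an open set $\Gamma_0\subset\Gamma$. An \emph{invisible sequence} for $(I,\Gamma_0)$ is a sequence of packets $v_n$ of scales $h=h_n\to0$ such that $\|v_n(0)\|=1$ and
\begin{equation}\label{invis}
\int_I\int_{\Gamma_1\cap\{r\ge h\}}|h\p_\nu v_n|^2\to0\quad\text{for every compact }\Gamma_1\subset\Gamma_0.
\end{equation}
We fix such a sequence throughout this section.

By \eqref{le} and \eqref{cacc}, on every bounded interval $J$ we have
\begin{equation}\label{le2}
\int_J\!\int_{r<R}|v_n|^2+\int_J\!\int_{R<r<2R}|h\n v_n|^2\lesssim R,\qquad R\ge h.
\end{equation}
The functions $(h^2A-1)v_n$ and $(h\p_t+i)v_n$ are packets of norm $O(\sqrt h)$. They therefore satisfy \eqref{le2} with $hR$ on the right.

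After extraction, the zero extensions of $v_n$ have a semiclassical measure $\mu$ on $T^*\rr^{1+N}$. It is carried by $\{\tau=-1\}$. We regard its support $\Sigma$ as a closed set of points $(t,x,\xi)$, in which $\xi$ is the velocity.

A pole $p$ is \emph{idle at time $t_1$} if there is an open interval $J\ni t_1$ such that
$$\int_J[v_n(t)]_S^2\,dt\to0\quad\text{for every }S.$$
A point $(t_1,x_1)$ is \emph{regular} if $x_1\notin P$, or if $x_1$ is a pole that is idle at time $t_1$.

\begin{Th}[Propagation]\label{propag}
The set $\Sigma$ is contained in $\rr\times\overline\Omega\times S^{N-1}$ and meets every time slice. Let $(t_1,x_1,\xi_1)\in\Sigma$, with $t_1\in I$ and $(t_1,x_1)$ regular. Then there is a ray $\gamma$ with $\gamma(t_1)=x_1$ and $\xi_1\in\{\dot\gamma(t_1\pm)\}$ such that, for all $t$ near $t_1$, the points $(t,\gamma(t),\dot\gamma(t\pm))$ belong to $\Sigma$ and $\gamma$ is not deflected by $\Gamma_0$ at time $t$.
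\end{Th}

\begin{Th}[Absence of diffraction]\label{idle}
A pole $p$ is idle at time $t_1\in I$ in each of the following cases.
\begin{enumerate}
\item[(i)] $p\in\Gamma_0$.
\item[(ii)] There are $\theta\in\Sp$ and $\delta>0$ such that the segments $(p,p+\delta\theta]$ and $(p,p+\delta\theta^*]$ lie in $\Omega\setminus P$, and
$$(t_1+\delta,\,p+\delta\theta,\,\theta)\notin\Sigma,\qquad(t_1-\delta,\,p+\delta\theta^*,\,-\theta^*)\notin\Sigma.$$
\end{enumerate}
\end{Th}

We use the following known result on the free Dirichlet wave equation. It combines the transport equation of \cite{BDL1} with the support theorem of \cite{BDL2}.

\begin{prop}[Burq--Dehman--Le Rousseau]\label{free}
Let $w_n=e^{-it\sqrt{-\D}}w_n(0)$ be bounded in $L^2(\Omega)$ and spectrally localized in $\frac12\le h\sqrt{-\D}\le2$. Let $\mu'$ be a semiclassical measure of the zero extensions of $w_n$. Then $\operatorname{supp}\mu'$ lies in $\{\frac12\le|\xi|=-\tau\le2\}$ and is a union of maximal generalized bicharacteristics. Near any point of $\rr\times\Gamma$ around which $h\p_\nu w_n\to0$ in $L^2$, the measure $\mu'$ is invariant under the straight line flow of $T^*\rr^{1+N}$.
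\end{prop}

The other ingredient is proved in Subsection \ref{anti}.

\begin{lema}[Antilocality]\label{al}
Let $\la\in\rr\setminus\{0\}$ and $M(z)=\exp\big(i\pi(z-\sqrt{z^2-\la})\big)$. Let $f,g\in L^2(S^{N-1})$ satisfy $g_\ell=M(K_\ell)f_\ell$ for all large $\ell$. If $f$ and $g$ vanish on the same nonempty open set, then $f=0$.
\end{lema}

\subsection{Proofs of Theorems \ref{propag}, \ref{idle}}

\begin{proof}[Proof of Theorem \ref{propag}]
\textsl{Step 1. The poles as a source.} Let $\vartheta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\tilde v_n=\vartheta(r/h)v_n$. By \eqref{le2}, on bounded time intervals $\tilde v_n-v_n\to0$ in $L^2$ and $h\n\tilde v_n$ is bounded in $L^2$. So no mass escapes to infinite frequency, and the time marginal of $\mu$ is $dt$. Also by \eqref{le2}, $\mu$ gives no mass to $\{x\in P\}$.

Set
$$F_n=h(\p_t^2-\D)\tilde v_n=hV\tilde v_n-h[\D,\vartheta(r/h)]v_n.$$
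It is supported in the union of the shells $D_j=\{R_j\le r<2R_j\}$, where $R_j=2^jh$ and $j\ge0$. By \eqref{le2},
\begin{equation}\label{src}
R_j^{1/2}\|F_n\|_{L^2(J\times D_j)}\lesssim2^{-j}.
\end{equation}
Let $(t_1,x_1)$ be regular. Take $B=B_{3\eta}(x_1)$ and $J=(t_1-\eta/2,t_1+\eta/2)$ with $\eta$ small. For fixed $j$, the left side of \eqref{src}, restricted to $B$, tends to zero. If $x_1\notin P$, this is because $D_j\cap B$ is eventually empty. If $x_1$ is an idle pole, it follows from the definition and \eqref{cacc}. By dominated convergence,
\begin{equation}\label{src2}
\sum_jR_j^{1/2}\|F_n\|_{L^2(J\times(D_j\cap B))}\to0.
\end{equation}

\noindent\textsl{Step 2. Comparison with a free wave.} Estimate \eqref{src} gives $\|hF_n\|_{L^2(J\times\Omega)}\lesssim\sqrt h$. Hence there are $t_n\in J$ with $\|(-h^2\D-1)\tilde v_n(t_n)\|\to0$. Define
$$w_n(t)=e^{-i(t-t_n)\sqrt{-\D}}\,\mathbf 1_{[1/2,2]}(h\sqrt{-\D})\,\tilde v_n(t_n),\qquad z_n=h(\tilde v_n-w_n).$$
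Then $(\p_t^2-\D)z_n=F_n$, and $z_n=0$ on $\Gamma$. By the spectral theorem, the energy of $z_n$ at time $t_n$ tends to zero.

The dual form of \eqref{le} for the Laplacian is
$$\Big\|\int_Je^{\pm is\sqrt{-\D}}F(s)\,ds\Big\|\lesssim R^{1/2}\|F\|_{L^2(J\times\Omega)}\quad\text{if }\operatorname{supp}F\subset\{r\le R\}.$$
By finite speed of propagation, replacing $F_n$ by $\mathbf 1_BF_n$ does not change $z_n$ in $J\times B_{2\eta}(x_1)$. Duhamel's formula and \eqref{src2} then show that the energy of $z_n$ in $B_{2\eta}(x_1)$ tends to zero uniformly on $J$.

Estimate \eqref{le2} also holds for $w_n$, so $\|\n z_n\|_{L^2(J\times D_j)}\lesssim R_j^{1/2}$. Let $0\le\chi\in C_0^\infty(B_{2\eta}(x_1))$. The usual multiplier $\chi\vec q\cdot\n\bar z_n$ and \eqref{src2} give
$$\int_J\!\int_\Gamma\chi|\p_\nu z_n|^2\lesssim o(1)+\int_J\!\int_{\Omega\cap B}|F_n||\n z_n|\to0.$$

\noindent\textsl{Step 3. Conclusion.} Let $\mu'$ be a measure of $w_n$. Since $\p_tz_n\to0$ in $L^2$ near $(t_1,x_1)$, we have $\mu=\tau^2\mu'$ there, and hence $\mu=\mu'$. In particular, $|\xi|=1$ on $\Sigma$ away from the poles. This remains true over the poles because they carry no mass. By compactness, $\Sigma$ meets every time slice.

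Proposition \ref{free} now provides a ray through $(t_1,x_1,\xi_1)$ that stays in $\Sigma$ for $t$ near $t_1$. By \eqref{invis} and Step 2, $h\p_\nu w_n\to0$ locally in $L^2$ on the part of $I\times\Gamma_0$ near $(t_1,x_1)$. So at each contact of this piece of ray with $\Gamma_0$, its straight continuation stays locally in $\Sigma$, and thus in $\overline\Omega$. Such a contact is neither transversal nor strictly gliding. Near it the ray therefore satisfies $\ddot\gamma=0$, and it is not deflected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{idle}]
\textsl{Step 1. Reduction to stationary profiles.} Let $J\Subset I$ be a short open interval around $t_1$. For any sequence $\beta_n$ bounded in $L^2(J)$, the functions
$$u_n=\int_J\beta_n(t)v_n(t)\,dt$$
satisfy the hypotheses of Lemma \ref{blow}, by \eqref{le2} and the remark following it. We claim that it is enough to show that every resulting limit $U$ vanishes.

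Indeed, form $Y_n(t)$ from $v_n(t)$ as in \eqref{comp}. The sequence $Y_n$ is bounded in $L^2(J;H_{p,3S})$. Given $\psi\in L^2$, choose $\beta_n(t)=\overline{\langle Y_n(t),\psi\rangle}$. If all limits vanish, then $\langle Y_n(\cdot),\psi\rangle\to0$ in $L^2(J)$. The embedding $H_{p,3S}\subset L^2$ is a norm limit of finite rank operators. Hence $Y_n\to0$ in $L^2(J;L^2)$, which means that $p$ is idle.

\medskip
\noindent\textsl{Step 2. Case (i).} By \eqref{invis}, $\p_\nu U_n\to0$ in $L^2$ on the rescaled boundary in $\{1<|y|<S\}$, for every $S$. Thus the zero extension of $U$ solves $-\D U-\la_p|y|^{-2}U=U$ in all of $\{|y|>1\}$. It is analytic there and vanishes for $y_N<0$, so it vanishes for $|y|>1$. Therefore $a_-=0$ and $U=0$.

\medskip
\noindent\textsl{Step 3. Case (ii): the outgoing wave at distance $\delta$.} Use polar coordinates $x=p+\rho\omega$. Choose an interval $J_1\Supset J$, a neighborhood $O\Subset\Sp$ of $\theta$ and $\eta>0$, all so small that the set
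$$\{(t+\rho,\,p+\rho\omega,\,\omega):t\in\overline{J_1},\ \omega\in\overline O,\ |\rho-\delta|\le\eta\}$$
misses $\Sigma$. We also require $\{p+\rho\omega:0<\rho\le\delta+\eta,\ \omega\in\overline O\}\subset\Omega\setminus P$. For $\varphi\in C_0^\infty(O)$ put
$$Z_n(t,\rho)=\rho^{(N-1)/2}\int v_n(t,p+\rho\omega)\varphi(\omega)\,d\omega,\qquad Z_n^+=h(\p_\rho-\p_t)Z_n.$$
We claim that
\begin{equation}\label{out}
\int_{\delta-\eta}^{\delta+\eta}\int_{J_1}|Z_n^+(t+\rho,\rho)|^2\,dt\,d\rho\to0.
\end{equation}

In this interior region, $h(\p_\rho-\p_t)v_n$ has measure $(1+\xi\cdot\omega)^2\mu$. Split it by a semiclassical cut-off in the angular frequency, of width $\eta'$. Integration by parts in $\omega$ shows that the part with angular frequency $\gtrsim\eta'$ contributes $o(1)$ to $Z_n^+$. Let $n\to\infty$ and then $\eta'\to0$. The upper limit in \eqref{out} is then bounded by a constant times the mass of $(1+\xi\cdot\omega)^2\mu$ on $\{\xi=\pm\omega\}$ over the closed region. The weight vanishes at $\xi=-\omega$, and the points with $\xi=\omega$ are outside $\Sigma$. This proves \eqref{out}.

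\medskip
\noindent\textsl{Step 4. Transport to the scale $h$.} Write the wave equation in polar coordinates and move the spherical Laplacian onto $\varphi$. This gives
$$|(\p_t+\p_\rho)Z_n^+|\lesssim h\rho^{-2}\rho^{(N-1)/2}\|v_n(t,p+\rho\,\cdot)\|_{L^2(O)}.$$
By \eqref{le2} and the Cauchy--Schwarz inequality, the right side has norm $O(h/R)$ in $L^1_\rho((R,2R);L^2_t)$, on bounded time intervals. We integrate along the characteristics, sum over dyadic $R\ge Sh$, and use \eqref{out}. The result is
$$\limsup_{n\to\infty}\ \sup_{S\le s\le2S}\|Z_n^+(\cdot,hs)\|_{L^2(J)}\lesssim\frac1S.$$
In $L^2(J\times(S,2S))$ we have $Z_n^+(t,hs)=(\p_s+i)[Z_n(t,hs)]+o(1)$. Multiply by $\beta_n(t)e^{-is}\zeta(s/S)/S$, integrate, and pass to the limit. We obtain
$$\Big|\frac1S\int e^{-is}\Big(2i\zeta(s/S)-\frac{\zeta'(s/S)}S\Big)\Big(\int W(s)\varphi\,d\omega\Big)ds\Big|\lesssim\frac1S.$$
By \eqref{far}, $\int a_+\varphi=0$. Thus $a_+$ vanishes near $\theta$. The same argument, with $h(\p_\rho+\p_t)$ and the incoming characteristics, shows that $a_-$ vanishes near $\theta^*$.

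\medskip
\noindent\textsl{Step 5. Antilocality.} Put $f(\omega)=a_-(-\omega)$, using the odd extension if $p\in\Gamma$. Then $f$ vanishes near $\theta$. Since $f_\ell=(-1)^\ell a_{-,\ell}$, formula \eqref{smat} becomes $a_+=cM(K)f$, with $|c|=1$ and $\la=\la_p$. Lemma \ref{al} gives $a_-=0$, and hence $U=0$.
\end{proof}

\subsection{Proof of the antilocality lemma}\label{anti}

\begin{proof}[Proof of Lemma \ref{al}]
Let $O$ be the open set and let $\varphi\in C_0^\infty(O)$. The sequence $c_\ell=\langle f_\ell,\varphi\rangle$ decreases rapidly. We show that it vanishes.

\medskip
\noindent\textsl{Step 1. Growth of the moments.} The function $M$ is holomorphic for $|z|>\sqrt{|\la|}$, including at infinity. With $\varrho=1+\sqrt{|\la|}$ we have
$$M(z)=\sum_{m\ge0}M_mz^{-m},\qquad M_0=1,\quad M_1=\frac{i\pi\la}2\ne0,\quad|M_m|\lesssim\varrho^m.$$
Fix $L$ such that $K_L\ge2\varrho$ and the relation between $f_\ell$ and $g_\ell$ holds for $\ell\ge L$. Put
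$$s_j=\sum_{\ell\ge L}c_\ell K_\ell^j,\qquad j\in\mathbb Z.$$
Then $|s_{-j}|\lesssim(2\varrho)^{-j}$ for $j\ge0$. Since $K^2$ is a differential operator, $\langle f,K^{2j}\varphi\rangle=\langle g,K^{2j}\varphi\rangle=0$ for all $j\ge0$. Separating the degrees below $L$, we get
$$|s_{2j}|+\Big|\sum_{m\ge0}M_ms_{2j-m}\Big|\lesssim K_L^{2j}.$$
Because $M_1\neq0$, the second bound can be solved for $s_{2j-1}$. Thus, for even and odd indices alike,
$$|s_j|\le CK_L^j+C\sum_{m=1}^j\varrho^m|s_{j-m}|,\qquad j\ge0.$$
Choose $\Lambda\ge K_L$ with $C\sum_{m\ge1}(\varrho/\Lambda)^m\le\frac12$. Induction gives $|s_j|\le2C\Lambda^j$.

\medskip
\noindent\textsl{Step 2. Analytic continuation.} The function $\Phi(z)=\sum_{\ell\ge0}c_\ell e^{izK_\ell}$ is holomorphic in the upper half-plane and smooth up to the real axis. By finite speed of propagation on the sphere,
$$\Phi(t)+\Phi(-t)=2\langle f,\cos(tK)\varphi\rangle=0$$
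for small real $t$. By Morera's theorem, $-\Phi(-z)$ continues $\Phi$ holomorphically across an interval around $0$. The continuation is odd. By Step 1, its Taylor series at $0$ defines an entire function, which must agree with $\Phi$ on the closed upper half-plane. Hence $\sum c_\ell\cos(tK_\ell)=0$ for all real $t$, and every $c_\ell$ vanishes.

Since $\varphi$ was arbitrary, each spherical harmonic $f_\ell$ vanishes on $O$. By analyticity, $f_\ell=0$.
\end{proof}

\section{Applications to Controllability}\label{s4}

\subsection{The wave equation}

\subsubsection{Well-posedness}

We use controls of the form $g=\cB g_0$, where $g_0\in L^2$ has compact support in $(\eps,T-\eps)\times\Gamma_0$. Then $g\in L^2$, with compact support in $(0,T)\times\Gamma_0$. If $P\cap\Gamma_0=\emptyset$, we can choose $\eps$ below so that $g=g_0$.

The solution of \eqref{control} is defined by transposition. For $F\in L^2((0,T)\times\Omega)$, let $z$ solve $z_{tt}+Az=F$ with $z(T)=z_t(T)=0$. We require
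$$\int_0^T\!\!\into uF=\langle u_1,z(0)\rangle-\into u_0z_t(0)-\int_\Gamma\Big(\int_0^Tg\,\p_\nu z\,dt\Big)d\sigma.$$
The inner integral equals $\int g_0\,\cB\p_\nu z\,dt$. By \eqref{adm}, the identity therefore determines a unique $u\in L^2((0,T)\times\Omega)$. Near $t=0$ and $t=T$ it is a homogeneous solution with state in $L^2(\Omega)\times H'$. The final state depends continuously on $(u_0,u_1,g_0)$.

By the usual duality \cite{Li}, exact controllability follows if, for some interval $I_2\Subset(\eps,T-\eps)$ and some compact $\Gamma_1\subset\Gamma_0$, the solutions of \eqref{adj} satisfy
\begin{equation}\label{obsB}
E(v)\lesssim\|\cB\p_\nu v\|^2_{L^2(I_2\times\Gamma_1)}.
\end{equation}
Since $\cB$ is bounded and moves time supports by at most $\eps$, \eqref{obsB} also implies \eqref{observ}.

\subsubsection{Proofs of main results}

The following reduction is of a standard type, cf.\ \cite{BLR,BDL1}. We prove it at the end of this subsection.

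\begin{lema}\label{reduce}
Let $I\Subset(0,T)$. If $(I,\Gamma_0)$ admits no invisible sequence, then \eqref{obsB} holds for suitable $\eps$, $I_2$ and $\Gamma_1$.
\end{lema}

By translation in time, it is thus enough to exclude invisible sequences on every interval longer than the claimed time.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\Gamma_0=\Gamma(x_0)$ and $t_*>R(x_0)$. Suppose that there is an invisible sequence on an interval $I\supset[-t_*,t_*]$. Choose $\beta\in(0,1)$ with $\beta t_*^2>R(x_0)^2$, and put
$$\phi(t,x)=|x-x_0|^2-\beta t^2.$$
Let $(t_1,x_1,\xi_1)$ maximize $\phi$ on the compact set $\Sigma\cap\{|t|\le t_*\}$. Since $\Sigma$ meets $\{t=0\}$, the maximum is nonnegative. Hence $|t_1|<t_*$.

\medskip
\noindent\textsl{Step 1. The point $(t_1,x_1)$ is regular.} By Theorem \ref{idle}(i), we need only consider $x_1=p\in P\setminus\Gamma_0$. Let $e=p-x_0$. If $p\in\Gamma$, then $e\cdot\nu(p)\le0$. So in all cases $e\cdot(\theta+\theta^*)\ge0$ on $\Sp$, and the relatively closed sets
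$$\{\theta\in\Sp:e\cdot\theta\ge\beta t_1\},\qquad\{\theta\in\Sp:e\cdot\theta^*\ge-\beta t_1\}$$
cover $\Sp$.

Both sets are nonempty. Indeed, $|e|^2\ge\beta t_1^2$. Thus either $e=0$ and $t_1=0$, or $\beta|t_1|<|e|$ and $e/|e|\in\overline{\Sp}$. Since $\Sp$ is connected, the two sets have a common point $\theta$. For $\delta>0$,
\begin{align*}
\phi(t_1+\delta,p+\delta\theta)-\phi(t_1,p)&=2\delta(e\cdot\theta-\beta t_1)+(1-\beta)\delta^2>0,\\
\phi(t_1-\delta,p+\delta\theta^*)-\phi(t_1,p)&=2\delta(e\cdot\theta^*+\beta t_1)+(1-\beta)\delta^2>0.
\end{align*}
For small $\delta$, maximality shows that $\Sigma$ has no point over either of these two points. By Theorem \ref{idle}(ii), $p$ is idle at time $t_1$.

\medskip
\noindent\textsl{Step 2. Convexity.} Let $\gamma$ be the ray given by Theorem \ref{propag}. Near $t_1$, the measure $m_\gamma$ is carried by times at which $(\gamma-x_0)\cdot\nu\le0$. By \eqref{ray},
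$$\frac{d^2}{dt^2}\phi(t,\gamma(t))=2(1-\beta)-2(\gamma-x_0)\cdot\nu(\gamma)\,m_\gamma\ge2(1-\beta)>0.$$
So $\phi(t,\gamma(t))$ cannot have a local maximum at $t_1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Uniqueness implies that rays depend continuously on their data, locally uniformly in time \cite{Ho,BDL2}. Being deflected by $\Gamma_0$ during a given open interval is then an open condition, because uniform limits of affine maps are affine.

We begin with (b) and (c), and we may assume $\Tg<\infty$. Suppose that there is an invisible sequence on $I=(0,T)$. Theorem \ref{propag}, uniqueness of rays and closedness of $\Sigma$ give the following rule.
\begin{enumerate}
\item[$(*)$] A compact piece of ray with times in $I$, all of whose points are regular, cannot both meet $\Sigma$ and be deflected by $\Gamma_0$.
\end{enumerate}

\noindent\textsl{Step 1. Free directions make a pole idle.} For $p\in P'$, consider the ray leaving $p$ at time $0$ in the direction $\theta\in\Sp$. Let $L_p(\theta)$ be the infimum of the positive times at which it is deflected by $\Gamma_0$. The function $L_p$ is upper semicontinuous, and the set of free directions is open. Since $p\notin\Gamma_0$,
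\begin{equation}\label{sum}
L_p(\theta)+L_p(\theta^*)\le\Tg.
\end{equation}
We claim that
\begin{equation}\label{crit}
\theta,\theta^*\text{ free and }L_p(\theta^*)<t<T-L_p(\theta)\quad\Longrightarrow\quad p\text{ is idle at time }t.
\end{equation}
Indeed, for small $\delta$ the forward ray from $(t+\delta,p+\delta\theta,\theta)$ is deflected before time $T$ without meeting $P'$. Any pole of $\Gamma_0$ that it meets is idle. By $(*)$, its starting point is not in $\Sigma$. The same holds for the backward ray from $(t-\delta,p+\delta\theta^*,-\theta^*)$. So Theorem \ref{idle}(ii) applies.

\medskip
\noindent\textsl{Step 2. Proof of (b).} Let $T>\Tg$ and $d_p=\inf_{\Sp}L_p$. By \eqref{sum}, $d_p<T/2$. For $d_p<t<T-d_p$, the sets
$$\{\theta:L_p(\theta)<T-t\},\qquad\{\theta:L_p(\theta^*)<t\}$$
are open and nonempty, and they cover $\Sp$ by \eqref{sum}. Hence they intersect. The directions for which both $\theta$ and $\theta^*$ are free form a dense open set, so the intersection contains one. By \eqref{crit}, $p$ is idle throughout $(d_p,T-d_p)$.

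Take a point of $\Sigma$ at time $T/2$, and let $\gamma$ be its ray. It is deflected by $\Gamma_0$ at some time $s\in(0,T)$. Suppose that $s\ge T/2$; the other case is symmetric. If $\gamma(t)=p\in P'$ for some $t\in[T/2,s]$, then $t<s$ and $s-t\ge d_p$. For a direction tangent to $\Gamma$ at $p$, the last inequality follows by approximation with directions in $\Sp$. Thus $d_p<t<T-d_p$, and $p$ is idle at time $t$. All points of $\gamma|_{[T/2,s]}$ are therefore regular, contradicting $(*)$.

\medskip
\noindent\textsl{Step 3. Proof of (c).} Let $T>2\Tg$. For the given direction at $p$, let $l_1\le l_2$ be the two numbers $L_p(\theta)$ and $L_p(\theta^*)$. Then $l_1\le\Tg/2$ and $l_2<T/2$. Applying \eqref{crit} to $\theta$ and to $\theta^*$, we find that $p$ is idle on
$$(l_1,T-l_2)\cup(l_2,T-l_1)\supset(\Tg/2,\,T-\Tg/2).$$
The last interval does not depend on $p$ and is longer than $\Tg$. Every ray is deflected during it, which contradicts $(*)$.

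\medskip
\noindent\textsl{Step 4. Proof of (a).} This is the necessity of geometric control \cite{BG}, which we obtain from Ralston's Gaussian beams \cite{Ra}. Assume \eqref{observ}, with constant $C$. Almost every ray starts in $\Omega$, avoids $P$, and meets $\Gamma$ only transversally and finitely often in bounded time. Let $\gamma$ be such a ray.

The potential is smooth near $\gamma$. So there are reflected beams, supported near $\gamma$ and with $E\to1$, that solve \eqref{adj} up to an error tending to zero in $L^2$ on bounded time intervals. Since $\Gamma_1\cap P=\emptyset$, estimate \eqref{adm} shows that correcting the error changes the observation by $o(1)$. By momentum balance, each reflection contributes $2|\dot\gamma\cdot\nu|+o(1)$ to $\iint|\p_\nu v|^2$. The number $2|\dot\gamma\cdot\nu|$ is the corresponding atom of $m_\gamma$. Hence
\begin{equation}\label{mass}
m_\gamma\big(\{t\in[0,T]:\gamma(t)\in\Gamma_1\}\big)\ge1/C.
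\end{equation}

Now suppose that some ray $\gamma$ is not deflected by $\Gamma_0$ during $[0,T]$. Approximate it by rays $\gamma_n$ satisfying \eqref{mass}. Near each $t_1\in[0,T]$ with $\gamma(t_1)\in\Gamma_1$, the ray $\gamma$ is affine. For a smooth $\chi\ge0$ supported close to $t_1$ and for large $n$, \eqref{ray} gives
$$\int\chi\,dm_{\gamma_n}\le-2\int\chi''(t)\,\gamma_n(t)\cdot\nu(\gamma(t_1))\,dt\to0.$$
A finite covering of the set of these times contradicts \eqref{mass}. Thus $\Tg\le T$.
\end{proof}

For the corollary we need a geometric fact, proved in the Appendix.

\begin{lema}\label{twist}
Let $\Omega$ be convex with positive principal curvatures, and let $P\subset\Gamma$. Fix $T>0$, $p\in P$ and a unit tangent vector $\omega$ at $p$. For all sufficiently small $a>0$ outside a countable set, the ray leaving $p$ in the direction $\sqrt{1-a^2}\,\omega-a\nu(p)$ avoids $P$ during $(0,T]$.
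\end{lema}

\begin{proof}[Proof of Corollary \ref{C1}]
By Theorem \ref{T2}(a), only the upper bounds need a proof, and we may assume $\Tg<\infty$.

(i) Apply Lemma \ref{twist} to $\omega$ and $-\omega$, with $T=\Tg+1$ and a common value of $a$. This gives free directions $\theta$ and $\theta^*$, so Theorem \ref{T2}(c) applies.

If $\Gamma$ is analytic, the $j$-th impact point $x_j(\theta)$ is analytic on $\Sp$. For fixed $j\ge1$ and $\theta$ nearly tangent, it is close to $p$ but different from $p$. So $x_j$ is not identically equal to a pole, and $x_j^{-1}(P)$ has measure zero. Almost every direction is therefore free, and Theorem \ref{T2}(b) applies.

(ii) Add to $\Gamma_0$ a dense open subset of $\Gamma\setminus P$ of small measure. This does not increase $\Tg$. By Sard's theorem, for almost every $\theta\in\Sp$ the ray first meets $\Gamma$ transversally, without meeting a pole. Near such a direction the first impact map is a local diffeomorphism. Hence the free directions for the enlarged set are dense, and Theorem \ref{T2}(b) applies.
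\end{proof}

\begin{proof}[Proof of Lemma \ref{reduce}]
Exhaust $\Gamma_0$ by compact sets and argue by contradiction. This gives a compact set $\Gamma_1\subset\Gamma_0$, with nonempty interior, such that all packets of sufficiently small scale satisfy
\begin{equation}\label{packet}
h^{-2}\|v(0)\|^2\lesssim\int_I\int_{\Gamma_1\cap\{r\ge h\}}|\p_\nu v|^2.
\end{equation}
The same holds for their complex conjugates.

Choose intervals $I\Subset I_1\Subset I_2\Subset(0,T)$, and $\chi\in C_0^\infty(I_1)$ equal to $1$ on $I$. Take $\eps$ so small that $I_2\Subset(\eps,T-\eps)$ and $\Gamma_1\cap\{r>\eps\}$ has nonempty interior.

\medskip
\noindent\textsl{Step 1. High frequencies.} Let $\psi\in C_0^\infty(-1,1)$ be real, with $\sum_{j\in\mathbb Z}\psi(s-j)^2=1$. For large $j$, define on $\{\pm\tau>0\}$, and extend by zero,
$$\psi_j^\pm(\tau)=\psi(\sqrt{\pm\tau}-j),\qquad
\Psi_j^\pm(x,\tau)=\mathbf 1_{\{r\ge j^{-2}\}}\frac{\psi_j^\pm(\tau)}{b(x,\tau)}.$$
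Let $v$ be a finite sum of modes with frequencies at least $j_0^2$, and put $G=\cB\p_\nu v$. Each $\psi_j^\pm(D_t)v$ is a packet of scale $h=j^{-2}$, or the conjugate of one. Its normal derivative on $\{r\ge h\}$ is $\Psi_j^\pm(x,D_t)G$. So \eqref{packet} gives, with norms in $L^2(\rr\times\Gamma_1)$,
$$E(v)\lesssim\sum_{j\ge j_0,\pm}\|\chi\Psi_j^\pm G\|^2\lesssim\|\chi G\|^2+\sum_{j\ge j_0,\pm}\|[\chi,\Psi_j^\pm]G\|^2.$$

By \eqref{symb}, the convolution kernel of $\Psi_j^\pm$ is $O(j(1+j|s|)^{-4})$, uniformly in $x$. By \eqref{adm} and conservation of energy,
$$\|(\chi-\chi(\cdot-s))G(\cdot-s)\|\lesssim|s|E(v)^{1/2}.$$
Minkowski's inequality now gives $\|[\chi,\Psi_j^\pm]G\|\lesssim j^{-1}E(v)^{1/2}$. The sum of the commutator terms is thus absorbed when $j_0$ is large. By density and \eqref{adm}, every solution of \eqref{adj} satisfies
\begin{equation}\label{weak}
E(v)\lesssim\|\cB\p_\nu v\|^2_{L^2(I_1\times\Gamma_1)}+E(\Pi v),
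\end{equation}
where $\Pi$ is a spectral projection of $A$ of finite rank.

\medskip
\noindent\textsl{Step 2. Compactness and uniqueness.} For $i=1,2$, let $\mathcal I_i$ be the space of solutions with $\cB\p_\nu v=0$ on $I_i\times\Gamma_1$. Both spaces have finite dimension by \eqref{weak}. If $v\in\mathcal I_2$, its difference quotients in time, with small step, lie in $\mathcal I_1$. They therefore converge in the energy norm, and $v_t\in\mathcal I_2$.

If $\mathcal I_2\neq0$, it consequently contains a solution $e^{\varsigma t}\varphi(x)$, with $\varsigma\in\mathbb C$ and $\varphi$ an eigenfunction of $A$. On an open part of $\Gamma_1\cap\{r>\eps\}$ we have $\varphi=\p_\nu\varphi=0$. Elliptic unique continuation in the connected set $\Omega\setminus P$ gives $\varphi=0$. Hence $\mathcal I_2=0$.

Finally, if \eqref{obsB} failed, there would be solutions with $E(v_n)=1$ and observation tending to zero. Their weak limits lie in $\mathcal I_2$, so $E(\Pi v_n)\to0$. This contradicts \eqref{weak}.
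\end{proof}

\subsection{The Schr\"odinger equation}

\begin{Th}
Let $\Gamma_0$ be as in Theorem \ref{T1}, or as in Theorem \ref{T2}(b) or (c) with $\Tg<\infty$. Assume $P\cap\Gamma_0=\emptyset$. Then there is a compact set $\Gamma_1\subset\Gamma_0$ such that, for every $T>0$,
$$\|v_0\|_H^2\le C_T\int_0^T\!\!\int_{\Gamma_1}|\p_\nu e^{itA}v_0|^2\,d\sigma\,dt,\qquad v_0\in H.$$
Consequently $iu_t-\D u-Vu=0$ is exactly controllable in $H'$, in any positive time, by $L^2$ Dirichlet controls supported in $\Gamma_1$.
\end{Th}

\begin{proof}
Changing $V_0$ only multiplies the solutions by a phase, so we may assume $A\ge1$. The map $v\mapsto\p_\nu v|_{\Gamma_1}$ is bounded from $D(A)$ to $L^2(\Gamma_1)$. For the wave equation it is admissible by \eqref{adm} and exactly observable by \eqref{observ}. Any such operator is admissible and exactly observable in every positive time for the Schr\"odinger group on $D(A^{1/2})$; see \cite{Mi} and \cite[Section 6.7]{TW}. Controllability follows by duality.
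\end{proof}

\section{Open problems}\label{open}

\noindent{\bf 1. Perfect refocusing.} Is $\To(\Gamma_0)=\Tg(\Gamma_0)$ whenever rays are unique and $P\cap\Gamma_0=\emptyset$? We have neither a proof nor a counterexample. By Theorem \ref{T2}, in a counterexample all the rays of some open pencil from a pole must reach a pole before being observed. For observability to fail in every time while $\Tg<\infty$, there must be a pole at which one of $\theta$ and $\theta^*$ behaves in this way for \emph{every} $\theta$. Successive diffractions could then compensate each other, and Lemma \ref{al} concerns only one of them.

\medskip
\noindent{\bf 2. Anisotropic poles and explicit constants.} Lemma \ref{al} uses the fact that the scattering matrix is a function of $K$. It would be interesting to know for which potentials $\la(x/|x|)/|x|^2$ it remains antilocal. Moreover, our compactness arguments give no bound on the cost of the control, in particular when two poles approach each other.

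\section{Appendix: a weighted Hardy inequality and nearly tangent rays}

\begin{proof}[Proof of Lemma \ref{hardy}]
With $w$ as in \eqref{model}, the one-dimensional Hardy inequality gives
$$\int\frac{|U|^2}{|y|}=\int_0^\rho\|w\|^2ds\le4\int_0^\rho s^2\|w'\|^2ds\le4\rho\,q_p(U).$$
It follows that
$$\int|y||\n U|^2\lesssim\int_0^\rho\big(s^2\|w'\|^2+\langle(K^2-\la_p)w,w\rangle+\|w\|^2\big)ds\lesssim\rho\,q_p(U).$$
This is \eqref{ih}. It bounds the $H^1$ norm away from $0$ and makes the $L^2$ mass near $0$ uniformly small, so the embedding is compact.

The flattening map has Jacobian one and differential $\mathrm{Id}+O(|y|)$. It transforms $V$ into $\la_p|y|^{-2}+O(|y|^{-1})$. Hence \eqref{ih} gives $|Q(u)-q_p(u^\flat)|\lesssim\rho\,q_p(u^\flat)$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{twist}]
Describe a ray leaving $\Gamma$ by a point $z=(x,\omega)$ of the unit tangent bundle of $\Gamma$ and by the normal component $a>0$ of its velocity. Apply the implicit function theorem to a defining function of $\Gamma$ along the chord, divided by the length of the chord. It shows that this length is smooth up to $a=0$ and equals $2a/\mathrm{II}(\omega,\omega)+O(a^2)$. The billiard map is therefore smooth up to $a=0$, and has the form
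$$z'=z+aZ(z)+O(a^2),\qquad a'=a+a^2c(z)+O(a^3).$$
The $x$-component of $Z$ is $2\omega/\mathrm{II}(\omega,\omega)\ne0$.

At each impact, $\log a$ changes by at most a constant times the chord length. So, for small initial $a$, the normal components remain comparable to $a$ up to time $T$. In particular, the time of the $j$-th impact $x_j(a)$ is comparable to $ja$. The total change of direction is bounded by a constant times the elapsed time. Hence no pole is met during some fixed interval $(0,c_0]$.

We claim that $x_j'(a)\ne0$ when $a$ is small and the $j$-th impact occurs during $[c_0,T]$. Otherwise, take $a_n\to0$ and $j_n$ with $x_{j_n}'(a_n)=0$ and $j_na_n\to s>0$. In the variables $(z,\eta)$, where $a=a_n\eta$, the billiard map is
$$\mathrm{Id}+a_n(\eta Z,\eta^2c)+O_{C^1}(a_n^2)$$
on compact ranges of $\eta$. Its $j_n$-th iterate converges in $C^1$, near the initial point with $\eta=1$, to the time $s$ flow of
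$$\dot z=\eta Z(z),\qquad\dot\eta=\eta^2c(z).$$
By homogeneity, the $z$-component of this flow satisfies $z(s;\eta)=z(s\eta;1)$. Therefore $a_nx_{j_n}'(a_n)\to s\,\dot x(s;1)\ne0$, a contradiction.

Thus, for each $j$, the small values of $a$ for which $x_j(a)$ is a pole reached by time $T$ are isolated. Their union over $j$ is countable.
\end{proof}

\end{document}
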